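\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{convent}{Conventions}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\THH}{THH}

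\begin{document}
\title[The range of functoriality of the transfer]{The exact range of functoriality of the Becker--Gottlieb transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Becker--Gottlieb transfer is functorial on $\pi_1$ up to an error of the form $4x$ with $8x=0$, and that this bound is attained. We then list all generalized homology and cohomology groups on which the transfer is functorial. We also show that the Euler characteristic is multiplicative in families over a graph, but not over $S^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If a fibration has a connected, finitely dominated base $B$ and a finitely dominated fiber $F$, then its total space has Euler characteristic $\chi(F)\chi(B)$. This is a theorem of Klein, Malkiewich and Ramzi \cite{KMR}, who identify it as the degree zero part of a question about transfers. In this paper we determine how far their theorem extends into higher degrees.

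Write $\Sph[X]=\Sigma^\infty_+X$, and call a fibration \emph{perfect} if its fibers are finitely dominated. A perfect fibration $p\colon X\to Y$ has a Becker--Gottlieb transfer $p^!\colon\Sph[Y]\to\Sph[X]$ \cite{BG}. Given a second perfect fibration $q\colon Y\to Z$, we define the \emph{defect}
\[
\delta=\delta(p,q)=(qp)^!-p^!q^!\colon\ \Sph[Z]\longrightarrow\Sph[X].
\]
We say that the transfer is \emph{functorial on} a given homotopy, homology or cohomology group if $\delta(p,q)$ induces zero on that group for all $p$ and $q$.

The main theorem of \cite{KMR} is that the transfer is functorial on $\pi_0$. The defect is also known to vanish under geometric hypotheses, for instance when $q$ is a bundle of compact manifolds; see \cite[\S6.3]{CCRY}. However, it does not always vanish. Lehner, Malkiewich and Naef \cite{LMN} recently gave an example over $Z=S^1$ in which the defect on $\pi_1$ is $8\in\Z/16$. At the same time, Naef and Stoll \cite{NS} gave examples over odd-dimensional spheres of dimension at least $3$ in which it is rationally nonzero. Our main result controls the defect on $\pi_1$, with no hypothesis on the fibrations or on the fundamental groups.

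\begin{bigthm}\label{A}
For all perfect fibrations $X\xrightarrow{p}Y\xrightarrow{q}Z$ and all $z\in\pi_1\Sph[Z]$, there is an element $x\in\pi_1\Sph[X]$ with
\[
\delta(z)=4x\qquad\text{and}\qquad 8x=0.
\]
This is optimal: there is an example with $Z=S^1$ in which a homomorphism $H_1(X)\to\Z/8$ carries $\delta[S^1]$ to $4$.
\end{bigthm}

In particular, the transfer is functorial on $\pi_1$ after inverting $2$, and on $H_1$ with coefficients in any field. Combining Theorem~\ref{A} with new examples in every degree $n\ge2$, we obtain a complete classification.

\begin{bigthm}\label{B}
Let $E$ be a spectrum and $n$ an integer.
\begin{enumerate}
\item The transfer is functorial on $E_n(-)$ if and only if $\pi_jE=0$ for all $j\le n-2$ and $4\pi_{n-1}E=8\pi_{n-1}E$.
\item The transfer is functorial on $E^n(-)$ if and only if $\pi_jE=0$ for all $j\ge2-n$ and $\pi_{1-n}E$ has no element of order $8$.
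\end{enumerate}
\end{bigthm}

For example, for $m\ge2$ and $n\ge0$, the transfer is functorial on $H_n(-;\Z/m)$ exactly when $n=0$, or $n=1$ and $8\nmid m$. It is functorial on $H_n(-;\Q)$ exactly when $n\le1$.

The multiplicativity of the Euler characteristic extends in the same way. Let $\epsilon\colon\Sph[Y]\to\Sph$ be the collapse map. The fiberwise Euler characteristic of $q$ is the stable cohomotopy class $\chi(q)=\epsilon q^!\colon\Sph[Z]\to\Sph$. When $Z$ is a point, the formula below is the one with which we began.

\begin{bigthm}\label{C}
If $Z$ is a complex of dimension at most $1$, then
\[
\chi(qp)=\chi(p)\circ q^!.
\]
There is an example with $Z=S^2$ and $p$ a double cover in which the two sides differ by $\eta^2\in\pi_2\Sph$.
\end{bigthm}

Finally, the range grows with the connectivity of the fibers of $q$.

\begin{bigthm}\label{D}
Let $k\ge1$. Suppose that $q$ has $k$-connected fibers and admits a section over the $2k$-skeleton of $Z$. Then $\delta(p,q)$ is null on that skeleton, and so vanishes on $\pi_n$ for $n\le2k$. For every $n\ge2k+1$ there is an example satisfying these hypotheses, with $Z=S^n$, in which $\delta[S^n]\colon\Sigma^\infty S^n\to\Sph[X]$ is split injective.
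\end{bigthm}

\begin{rmk}
For $k=1$ the section in Theorem~\ref{D} always exists. For $k\ge2$ we do not determine the optimal range in the absence of a section.
\end{rmk}

The main step is Theorem~\ref{real}, which says that certain determinants of elements of the Whitehead group of an arbitrary group are real numbers. For finite groups this is due to Wall \cite{Wall}. The first proof in \cite{KMR} reaches a finite group by reducing modulo $2$, and then applies a theorem of Swan. We follow that plan with Wall's theorem in place of Swan's. The new difficulty is that reduction modulo a prime forgets whether a number is real. We overcome it by choosing the prime with the Chebotarev density theorem, and by using Dress's idempotents to return to characteristic zero.

The translation into $A$-theory rests on work of Lind and Malkiewich \cite{LM}. That functoriality can be tested on classes in $A$-theory is due to Raptis \cite{Raptis}, and its formulation in terms of $K_1$ of group rings is in \cite{LMN}. Our example in degree one is a variant of the one in \cite{LMN}. A different unit is needed because their defect vanishes modulo $8$.

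\begin{convent}
Spaces have the homotopy type of CW complexes, and equalities of maps of spectra hold in the homotopy category. Homology and cohomology are unreduced. We write $[S^n]\in\pi_n\Sph[S^n]$ for the generator of the summand $\pi_n\Sigma^\infty S^n$.
\end{convent}

\section{Preliminaries}

In this section we express the defect in terms of $A$-theory, and make the result explicit on $\pi_1$.

Let $A(Y)$ be the algebraic $K$-theory of compact parametrized spectra over $Y$ \cite{Wald}. For $Y$ based and connected, it is the $K$-theory of perfect modules over the ring spectrum $\Sph[\Omega Y]$. A map $\rho$ induces a pushforward $\rho_*$, and a perfect fibration $p\colon X\to Y$ induces a restriction $p^*\colon A(Y)\to A(X)$. We have $(qp)^*=p^*q^*$. In a pullback square, both $p^*$ and $p^!$ commute with pushforward.

Let $LY$ be the free loop space, $c\colon Y\to LY$ the constant loops, and $\ev\colon LY\to Y$ the evaluation. There are natural maps
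\[
\Sph[Y]\longrightarrow A(*)\wedge Y_+\xrightarrow{\ \alpha\ }A(Y)\xrightarrow{\ D\ }\Sph[LY]\xrightarrow{\ \ev\ }\Sph[Y],
\]
where the first is the unit, $\alpha$ is the assembly map, and $D$ is the Dennis trace. Let $\iota\colon\Sph[Y]\to A(Y)$ be the composite of the first two, and let $\tr=\ev\circ D$. Being natural, $D$ commutes with assembly maps, and the assembly map of $\Sph[L(-)]$ is $c$. Hence $D\alpha$ factors through $c$, $D\iota=c$, and $\tr\circ\iota$ is the identity.

\begin{thm}[{\cite[Theorem 1.2 and 7.12]{LM}}]\label{LM}
For a perfect fibration $p$, the free loop transfer $\tau_p\colon\Sph[LY]\to\Sph[LX]$ satisfies $Dp^*=\tau_pD$ and $\ev\circ\tau_p\circ c=p^!$. In particular $p^!=\tr\circ p^*\circ\iota$.
\end{thm}

Define
\[
\Delta_p=\tr\circ p^*-p^!\circ\tr\colon\ A(Y)\longrightarrow\Sph[X].
\]

\begin{prop}\label{Delta}
We have $\delta(p,q)=\Delta_p\,q^*\iota$ and $\Delta_p\,\alpha=0$. In particular $\Delta_p\,\iota=0$. If $p$ is the pullback of $p_0\colon X_0\to V$ along $\rho\colon Y\to V$, and $\rho'\colon X\to X_0$ is the induced map, then $\rho'_*\Delta_p=\Delta_{p_0}\rho_*$.
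\end{prop}

\begin{proof}
The first formula is Theorem~\ref{LM} applied to $qp$ and to $q$. For the second, write $\Delta_p=(\ev\circ\tau_p-p^!\circ\ev)D$. The term in parentheses vanishes on $c$, and $D\alpha$ factors through $c$. The last formula follows from base change and the naturality of $\tr$.
\end{proof}

Now let $Y$ be connected, with fundamental group $G$. Then $\pi_1A(Y)=K_1(\Z G)$ and $\pi_1\Sph[Y]=\{\pm1\}\times G^{\ab}$, and $\iota$ is the inclusion of the trivial units $\pm g$. The usual formula for the Dennis trace on $K_1$ identifies $\tr$ with the composite
\begin{equation}\label{theta}
\theta\colon K_1(\Z G)\xrightarrow{\ \det\ }\Z[G^{\ab}]^\times\longrightarrow\{\pm1\}\times G^{\ab},
\end{equation}
where the second map sends a unit $\sum n_gg$ of augmentation $\varepsilon=\pm1$ to $(\varepsilon,\prod g^{\varepsilon n_g})$; see \cite[Lemma 2.3]{LMN}. Put $W(G)=\ker\theta$. This is a functorial complement to the trivial units, and so is a copy of the Whitehead group of $G$.

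Let $\Lambda$ be a finitely generated projective module over a commutative ring, with a linear $G$-action. An invertible $j\times j$ matrix over $\Z G$ acts on $\Lambda^j$. The determinant of this action depends only on the class $v\in K_1(\Z G)$ of the matrix, and we denote it by $\Det_v(\Lambda)$. It is multiplicative in $v$ and in short exact sequences of representations, and it commutes with extension of scalars. We extend it to virtual representations.

\begin{lem}\label{monodromy}
Let $p\colon X\to Y$ be a perfect fibration of connected spaces with fiber $F$, and let $G=\pi_1Y$. Let $\cO$ be the ring of integers of a number field $\K$, and let $\psi\colon\pi_1X\to\cO^\times$ be a character. Then for $v\in K_1(\Z G)$,
\[
\Det_{p^*v}(\psi)=\prod_i\Det_v(\Lambda_i)^{(-1)^i},
\]
where $\Lambda_i=H_i(F;\cO_\psi)/\mathrm{torsion}$, with $G$ acting by monodromy.
\end{lem}

\begin{proof}
Consider the exact functor that restricts a compact parametrized spectrum from $Y$ to $X$ and then takes chains with coefficients in the local system $\K_\psi$. The left side is the image of $v$ under the induced map to $K_1(\K)=\K^\times$. The functor sends the free module $\Sph[\Omega Y]$ to $C_*(F;\K_\psi)$, and $\pi_0\Sph[\Omega Y]=\Z G$ acts on the homology of this complex by monodromy. Represent $v$ by an automorphism of a finite free module. The formula follows because the class in $K_1(\K)$ of an automorphism of a perfect complex is the alternating product of its determinants on homology.
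\end{proof}

\section{The defect in degree one}

In this section we prove the first assertion of Theorem~\ref{A}. Fix a power $m\ge3$ of a prime $\ell$. Let $\mu\subset\mathbb C^\times$ be the group of $m$th roots of unity, $\K=\Q(\mu)$, and $\cO=\Z[\mu]$. A \emph{$G$-lattice} is a finitely generated projective $\cO$-module with a linear $G$-action.

\begin{thm}\label{real}
Let $G$ be any group, $v\in W(G)$, and $\Lambda$ a $G$-lattice. Then $\Det_v(\Lambda)\in\cO^\times$ is real. If $m=4$, then $\Det_v(\Lambda)=1$.
\end{thm}

We first recall what is known for a finite group $Q$. The classes in $K_1(\Z Q)$ whose determinant is $1$ in every complex representation form the subgroup $SK_1(\Z Q)$. Wall proved that the torsion subgroup of $K_1(\Z Q)/SK_1(\Z Q)$ consists of the trivial units \cite{Wall}, \cite[Theorem 7.4]{Oliver}. The map $\theta$ vanishes on $SK_1(\Z Q)$ and is injective on trivial units, so the theorem takes the following form.

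\begin{thm}[Wall]\label{wall}
Let $Q$ be finite and $w\in W(Q)$. If $\Det_w(\tau)$ is a root of unity for every complex representation $\tau$, then $\Det_w(\tau)=1$ for every $\tau$.
\end{thm}

\begin{cor}[Wall]\label{wallreal}
If $Q$ is finite and $v\in W(Q)$, then $\Det_v(\tau)$ is real for every complex representation $\tau$.
\end{cor}

\begin{proof}
Let $v^*$ be obtained from $v$ by transposing and applying $g\mapsto g^{-1}$. By \eqref{theta}, $w=v/v^*$ lies in $W(Q)$. Taking $\tau$ unitary, we see that $\Det_w(\tau)=\Det_v(\tau)/\overline{\Det_v(\tau)}$. This algebraic integer has absolute value $1$, and so do its conjugates, which are the values of $\Det_w$ on the Galois conjugates of $\tau$. By Kronecker's theorem it is a root of unity. By Theorem~\ref{wall} it equals $1$.
\end{proof}

Since $m$ is a prime power, each $u\in\cO^\times$ is a root of unity times a real unit \cite[Corollary 4.13]{Wash}. Therefore $u/|u|$ lies in $\pm\mu$. Let $r(u)\in\mu$ be its $\ell$-primary part. Then $r\colon\cO^\times\to\mu$ is a homomorphism, it is the identity on $\mu$, and
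\begin{equation}\label{phase}
u/\bar u=r(u)^2.
\end{equation}

\begin{lem}\label{prime}
There is a prime $\lambda\nmid\ell$ of $\cO$, with residue field $\F$, such that $r$ factors through $\cO^\times\to\F^\times$, and $\mu$ maps isomorphically onto the Sylow $\ell$-subgroup of $\F^\times$. If $m=4$ we can take $\lambda=(2+i)$.
\end{lem}

\begin{proof}
Adjoin to $\K$ the $m$th roots of all elements of $\cO^\times$. A unit that is an $m$th power in $\K$ is the $m$th power of a unit. So Kummer theory identifies the Galois group of this finite extension with $\Hom(\cO^\times,\mu)$. By the Chebotarev density theorem, $r$ is the Frobenius of an unramified prime $\lambda\nmid\ell$. This means that
\[
u^{(|\F|-1)/m}\equiv r(u)\pmod\lambda\qquad\text{for all }u\in\cO^\times.
\]
Since $\mu$ injects into $\F^\times$, the first claim follows. Taking $u$ to be a generator of $\mu$ gives $(|\F|-1)/m\equiv1\pmod m$, which proves the second. For $m=4$ we have $\cO^\times=\mu\cong(\cO/(2+i))^\times$.
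\end{proof}

We regard elements of the Burnside ring of a finite group as virtual permutation representations.

\begin{lem}\label{dress}
Let $P$ be a Sylow $\ell$-subgroup of a finite group $Q$. There is an integer $N$ prime to $\ell$ and a finite decomposition
\[
N=b+\sum_{s\ne\ell}b_s
\]
in the Burnside ring of $Q$, indexed by primes $s$, with the following properties. We have $b=\Ind_P^Qb'$ for a virtual $P$-set $b'$, and the character of $b_s$ vanishes on all elements of order prime to $s$.
\end{lem}

\begin{proof}
Let $O^\ell(H)$ be the smallest normal subgroup of $H$ of $\ell$-power index. By Dress \cite{Dress} (see also \cite{Yoshida}), the identity of the $\ell$-local Burnside ring is a sum of idempotents $e_J$, one for each conjugacy class of subgroups with $O^\ell(J)=J$. The number of $H$-fixed points of $e_J$ is $1$ if $O^\ell(H)$ is conjugate to $J$, and is $0$ otherwise.

The fixed point numbers of $e_1$ vanish except on $\ell$-subgroups. By triangularity of the table of marks, $e_1$ is a combination of orbits $Q/H$ with $H\le P$. If $J\ne1$, choose a prime $s\ne\ell$ dividing $|J|$. The character of $e_J$ at $g$ is zero unless $O^\ell(\langle g\rangle)$ is conjugate to $J$, in which case $s$ divides the order of $g$. Now collect the $e_J$ according to $s$ and clear denominators.
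\end{proof}

\begin{lem}\label{singular}
Let $G\to Q$ be a homomorphism, $v\in K_1(\Z G)$, and $\Lambda$ a $G$-lattice. For $b_s$ as in Lemma~\ref{dress}, the unit $u=\Det_v(b_s\otimes\Lambda)$ is real. If $m=4$, then $u=1$.
\end{lem}

\begin{proof}
Write $b_s=[S]-[S']$, and let $\mathfrak s$ be any prime of $\cO$ over $s$. The permutation modules of $S$ and $S'$ over $\cO/\mathfrak s$ have the same Brauer character, and hence the same composition factors \cite[\S18.2]{Serre}. Their tensor products with $\Lambda/\mathfrak s\Lambda$ therefore have filtrations with the same subquotients. It follows that $u\equiv1\pmod{\mathfrak s}$.

The same holds for the conjugate of $\mathfrak s$, so $\bar u\equiv1\pmod{\mathfrak s}$ as well. By \eqref{phase} we have $u/\bar u\in\mu$, and $\mu$ injects into $\cO/\mathfrak s$ because $s\ne\ell$. Hence $u=\bar u$. If $m=4$, then $u$ itself lies in $\mu$, so $u=1$.
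\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
We may assume that $\Lambda$ has rank $n\ge1$. Choose $\lambda$ as in Lemma~\ref{prime}. The action on $\Lambda/\lambda\Lambda\cong\F^n$ is a homomorphism from $G$ to $Q=\GL_n(\F)$. Let $v'\in W(Q)$ be the image of $v$.

The $\ell$-part of $|\F|-1$ is $m\ge3$. So the $\ell$-part of $|\F|^j-1$ is $m$ times the $\ell$-part of $j$, and the $\ell$-part of $|Q|$ is that of $m^nn!$. Thus $Q$ has a Sylow $\ell$-subgroup $P=\mu\wr P_n$ consisting of monomial matrices, where $P_n$ is a Sylow $\ell$-subgroup of $\Sigma_n$. In particular, the representation $\F^n$ of $P$ lifts to the monomial $P$-lattice $\cO^n$.

Lemma~\ref{dress} gives
\begin{equation}\label{product}
\Det_v(\Lambda)^N=\Det_v(b\otimes\Lambda)\prod_s\Det_v(b_s\otimes\Lambda).
\end{equation}
Modulo $\lambda$, the virtual lattice $b\otimes\Lambda$ becomes $b\otimes\F^n=\Ind_P^Q(b'\otimes\F^n)$. This is also the reduction of the virtual $Q$-lattice $\sigma=\Ind_P^Q(b'\otimes\cO^n)$. Therefore
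\begin{equation}\label{congruence}
\Det_v(b\otimes\Lambda)\equiv\Det_{v'}(\sigma)\pmod\lambda.
\end{equation}
The right side is a real unit of $\cO$ by Corollary~\ref{wallreal}. The two sides have the same image under $r$, so the left side is real by \eqref{phase}. The other factors in \eqref{product} are real by Lemma~\ref{singular}. Hence $r(\Det_v(\Lambda))^{2N}=1$. As $N$ is prime to $\ell$, we conclude that $\Det_v(\Lambda)$ is real.

Now let $m=4$ and $\lambda=(2+i)$, so that $Q=\GL_n(\F_5)$ and $\cO^\times=\mu\cong\F_5^\times$. By \eqref{product}, \eqref{congruence} and Lemma~\ref{singular}, it is enough to prove that $\Det_{v'}(\sigma)=1$.

A finite $Q$-set $S$ acts on $K_1(\Z Q)$ through the ring homomorphism $\Z Q\to M_{|S|}(\Z Q)$ that sends $g$ to $g$ times its permutation matrix. Let $w=b\cdot v'$, so that
\[
\Det_w(\tau)=\Det_{v'}(b\otimes\tau)
\]
for every complex representation $\tau$ of $Q$. We check that Theorem~\ref{wall} applies to $w$.

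The group $P$ is built from $\mu$ by direct products and wreath products with $C_2$. Both operations preserve the property that all complex representations are defined over $\Q(i)$. (The irreducible representations of $H\wr C_2$ are those induced from $\tau_1\boxtimes\tau_2$ with $\tau_1\not\cong\tau_2$, and the two extensions of each $\tau_1\boxtimes\tau_1$.) Since $b\otimes\tau$ is induced from $P$, it is defined over $\Q(i)$. Thus $\Det_w(\tau)$ lies in $\Z[i]^\times$, and is a root of unity.

Next, $Q^{\ab}\cong\mu$, so each one-dimensional character $\psi$ of $Q$ is a $Q$-lattice that factors through the group $\mu$. All determinants for this group lie in $\Z[i]^\times$, so $\Det_{v'}(\psi)=1$ by Theorem~\ref{wall}. Lemma~\ref{singular} then gives $\Det_w(\psi)=\Det_{v'}(\psi)^N=1$. So $w$ has determinant $1$ in $\Z[Q^{\ab}]$, and in particular $w\in W(Q)$. Theorem~\ref{wall} now shows that $\Det_w(\tau)=1$ for all $\tau$.

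Finally, the decomposition map is surjective \cite[Theorem 33]{Serre}. So there is a virtual complex representation $\tau_0$ of $Q$ whose character, on elements of order prime to $5$, is the Brauer character of $\F_5^n$. Its restriction to $P$ is the monomial representation. Hence $b\otimes\tau_0=\sigma$ as virtual characters, and $\Det_{v'}(\sigma)=\Det_w(\tau_0)=1$.
\end{proof}

Since $\delta(z)=\Delta_p(q^*\iota z)$, the next result proves the first assertion of Theorem~\ref{A}.

\begin{thm}\label{upper}
Let $p\colon X\to Y$ be a perfect fibration and $v\in\pi_1A(Y)$. Then $\Delta_p(v)=4x$ for some $x\in\pi_1\Sph[X]$ with $8x=0$.
\end{thm}

\begin{proof}
The class $v$ comes from a finite complex mapping to $Y$. By Proposition~\ref{Delta} we may therefore assume that $Y$ is finite, so that $X$ is finitely dominated. Both $p^*$ and $p^!$ are additive over components (for $p^!$ see \cite[\S2]{KMR}), so we may also assume that $X$ and $Y$ are connected. Put $G=\pi_1Y$. Since $\Delta_p\iota=0$, we may replace $v$ by $v-\iota\tr(v)$ and assume that $v\in W(G)$. Then
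\[
\Delta_p(v)=\theta(p^*v)=(\varepsilon,h)\in\{\pm1\}\times H_1(X).
\]

Let $a\colon\pi_1X\to C$ be a homomorphism to a cyclic group of prime power order $m\ge3$, and let $U\in\Z[C]^\times$ be the determinant of $a_*p^*v$. Then $\theta(U)=(\varepsilon,a(h))$. By Lemma~\ref{monodromy} and Theorem~\ref{real}, $\psi(U)$ is real for every character $\psi\colon C\to\mu$. Hence $U$ is fixed by the involution $g\mapsto g^{-1}$ of $\Z[C]$. By \eqref{theta}, $a(h)$ is then its own inverse. If $m=4$, then $\psi(U)=1$ for every $\psi$, so $U=1$, and both $\varepsilon$ and $a(h)$ are trivial.

The group $H_1(X)$ is finitely generated. We have shown that $2h$ dies in every cyclic group of prime power order, so $2h=0$. We have also shown that $h$ dies under every homomorphism to $\Z/4$, so $h=4x$ for some $x\in H_1(X)$. Then $8x=2h=0$.
\end{proof}

\section{Examples}

In this section we construct the examples in Theorems \ref{A}--\ref{D}. Each comes from a class in $A$-theory on which some $\Delta_{p_0}$ is nonzero. The passage from such classes to fibrations is essentially that of \cite[Theorem 4.2]{Raptis}. We prove the version that we need.

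Let $V$ and $T$ be finite connected based complexes. Put $R=\Sph[\Omega V]$, and let $M=\bigvee_i\Sigma^{b_i}R$ be a finite sum with $b_i\ge0$. A based map $\kappa\colon T\to B\Aut_R(M)$ makes $M$ into an $(\Sph[\Omega T],R)$-bimodule, and so induces $\kappa_*\colon A(T)\to A(V)$.

\begin{lem}\label{realize}
For all large even $N$, there is a fibration $q\colon Y\to T$ with a section and with fiber $V\vee\bigvee_iS^{N+b_i}$, and a map $\rho\colon Y\to V$, such that $\rho_*q^*=\kappa_*$ on the kernel of $\pi_*A(T)\to\pi_*A(*)$.
\end{lem}

\begin{proof}
Regard $V\vee\bigvee_iS^{N+b_i}$ as a retractive space over $V$. The homotopy fiber of the retraction is $\bigvee_iS^{N+b_i}\wedge(\Omega V)_+$. So the derived space of self-maps of this retractive space is
\[
\prod_j\Omega^{N+b_j}\Big(\bigvee_iS^{N+b_i}\wedge(\Omega V)_+\Big).
\]
Stabilization is a map of monoids from this space to $\Omega^\infty\End_R(M)$. By the Freudenthal theorem, its connectivity tends to infinity with $N$. Hence, for large $N$, the map $\kappa$ lifts to a family $(Y_t)_{t\in T}$ of retractive spaces over $V$. Let $Y$ be the total space of this family, with its projections $q$ and $\rho$. The base point of $V$ provides a section of $q$.

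The functor inducing $\rho_*q^*$ sends the free parametrized spectrum at $t$ to the fiberwise suspension spectrum of $Y_t\sqcup V$ over $V$. Naturally in $t$, this is the sum of the constant sphere spectrum over $V$ and $\Sigma^N\kappa(t)$. The first summand contributes a map that factors through $A(*)$. The second contributes $(-1)^N\kappa_*=\kappa_*$.
\end{proof}

For $f\in\pi_{n-1}\Aut_R(M)=\pi_nB\Aut_R(M)$, let $\langle f\rangle\in\pi_nA(V)$ be its image in $K$-theory. Taking $T=S^n$ and $M=R$ in Lemma~\ref{realize}, and using Proposition~\ref{Delta}, we get the following.

\begin{cor}\label{realizecor}
Let $p_0\colon X_0\to V$ be a perfect fibration, $n\ge1$, and $f\in\pi_{n-1}\Aut_R(R)$. There is a fibration $q\colon Y\to S^n$ with a section and with fiber $V\vee S^N$, and a pullback $p\colon X\to Y$ of $p_0$, such that the map $X\to X_0$ carries $\delta(p,q)[S^n]$ to $\Delta_{p_0}\langle f\rangle$. Here $N$ can be taken arbitrarily large.
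\end{cor}

We can now finish the proof of Theorem~\ref{A}.

\begin{prop}\label{degreeone}
There is an example with $Z=S^1$ and $p$ a $3$-sheeted cover in which a homomorphism $H_1(X)\to\Z/8$ carries $\delta[S^1]$ to $4$.
\end{prop}

\begin{proof}
Let $G=\Sigma_3\times C_8$, and let $g$ generate $C_8$. In $\Z G$ put
\[
f=\big(1+(12)\big)\big(1-(13)\big),\qquad y_\pm=(1-g^4)\big(3\pm2(g+g^{-1})\big).
\]
The Young symmetrizer $f$ satisfies $f^2=3f$. The elements $y_\pm$ are central, with $y_++y_-=6(1-g^4)$ and $y_+y_-=2(1-g^4)$. Hence $y_++y_-=3y_+y_-$, and $u=1-y_+f$ is a unit with inverse $1-y_-f$. Since $f$ maps to zero in $\Z[G^{\ab}]$, we have $\theta(u)=1$.

Let $V$ be a finite complex with fundamental group $G$. Let $p_0$ be the cover associated with $H=\Sigma_2\times C_8$, and let $a\colon H\to C_8$ be the projection. The class $a_*p_0^*\langle u\rangle$ is represented by the action of $u$ on $\Z[C_8]^3$, where $\Sigma_3$ permutes the coordinates. On the permutation representation, $f$ has trace $3$, so its eigenvalues are $3,0,0$. The determinant of $u$ is therefore
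\[
1-3y_+=-8-6g-6g^{-1}+6g^3+9g^4+6g^5.
\]
By \eqref{theta}, $\theta$ sends this to $(1,g^{-6+6+18+36+30})=(1,g^4)$. So $a$ carries $\Delta_{p_0}\langle u\rangle=\theta(p_0^*\langle u\rangle)$ to $g^4$. Now apply Corollary~\ref{realizecor}.
\end{proof}

For $n\ge2$ we have $\pi_{n-1}\Aut_R(M)\cong\pi_{n-1}\End_R(M)$. We write $1+x$ for the element corresponding to $x$. The class $\langle1+x\rangle$ is additive in $x$, and $x$ is the sum of its matrix entries. An off-diagonal entry gives a family of automorphisms that preserve a two-step filtration and are the identity on its quotients. By the additivity theorem, such a family is zero in $K$-theory. Thus
\begin{equation}\label{diagonal}
\langle1+x\rangle=\sum_i\pm\langle1+x_{ii}\rangle,\qquad x_{ii}\in\pi_{n-1}R.
\end{equation}

Let $w_n\in\pi_{n-1}\Sph[\Omega S^n]$ be the image of $[S^{n-1}]$ under the adjoint $S^{n-1}\to\Omega S^n$ of the identity. Then $1+w_n$ is the image of this adjoint under the action of $\Omega S^n$ on $\Sph[\Omega S^n]$. So the definition of $\iota$ gives
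\begin{equation}\label{tautological}
\langle1+w_n\rangle=\pm\iota[S^n]\in\pi_nA(S^n).
\end{equation}

\begin{prop}\label{higher}
For all $n\ge2$ and $d\ge2$ there is an example with $Z=S^n$ and $p$ a $d$-sheeted cover, and a map $X\to S^n$, such that the composite
\[
\Sigma^\infty S^n\xrightarrow{\ \delta[S^n]\ }\Sph[X]\longrightarrow\Sigma^\infty S^n
\]
has degree $\pm d$.
\end{prop}

\begin{proof}
Let $V=S^1\times S^n$, let $t$ generate $\pi_1V$, and let $p_0\colon X_0\to V$ be the connected $d$-sheeted cover. Put $v=\langle1+tw_n\rangle$. As a module over $\Sph[\Omega X_0]$, the ring $R$ is free on $1,t,\dots,t^{d-1}$. In this basis, multiplication by $tw_n$ has zero diagonal. So $p_0^*v=0$ by \eqref{diagonal}, and $\Delta_{p_0}(v)=-p_0^!\tr(v)$.

The projection $V\to S^n$ takes $v$ to $\langle1+w_n\rangle$, and hence takes $\tr(v)$ to $\pm[S^n]$ by \eqref{tautological}. On homology, $(p_0)_*p_0^!$ is multiplication by $d$. Therefore the composite $X_0\to V\to S^n$ takes $\Delta_{p_0}(v)$ to a class of degree $\pm d$. Apply Corollary~\ref{realizecor}.
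\end{proof}

\begin{prop}\label{eta}
There is an example with $Z=S^2$ and $p$ a double cover in which $\epsilon\,\delta[S^2]=\eta^2$.
\end{prop}

\begin{proof}
Let $V=S^1$, so that $R=\Sph[t^{\pm1}]$. Let $p_0$ be the connected double cover, and put $v=\langle1+t\eta\rangle\in\pi_2A(S^1)$. As in the previous proof, $p_0^*v=0$. We claim that $\tr(v)\equiv[S^1]\eta$ modulo the base point summand $\pi_2\Sph$.

Let $B\colon\Sigma\THH\to\THH$ be the natural map given by the circle action. The cofiber of $\Sph[\Omega S^2]\to\Sph[LS^2]$ is $\Sigma^\infty(S^2\wedge(\Omega S^2)_+)$. Its $\pi_2$ is $\Z$, detected by $\ev$ in $H_2(S^2)$. Both $c_*[S^2]$ and $B(w_2)$ map to generators. So by \eqref{tautological},
\[
D\langle1+w_2\rangle\equiv\pm B(w_2)\quad\text{modulo the image of }\pi_2\Sph[\Omega S^2].
\]
By James's theorem, $\Sph[\Omega S^2]$ is the free associative ring spectrum on $w_2$. Map it to $R$ by $w_2\mapsto t\eta$. Naturality gives $D(v)\equiv B(t)\eta$ modulo the image of $\pi_2R$. The map $\ev$ sends $R$ into the base point summand, and sends $B(t)$ to $\pm[S^1]$ modulo that summand. This proves the claim.

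The map $\epsilon p_0^!$ is multiplication by $2$ on the base point summand, so it kills $\pi_2\Sph=\Z/2$. It sends $[S^1]$ to $\eta$, because the monodromy of $p_0$ is an odd permutation; see \cite[Lemma 2.4]{LMN}. Hence $\epsilon\Delta_{p_0}(v)=\eta^2$, and we apply Corollary~\ref{realizecor}.
\end{proof}

\begin{prop}\label{connected}
Let $k\ge1$ and $n\ge2k+1$. There is an example with $Z=S^n$, in which $q$ has a section and $k$-connected fibers, and a map $X\to S^n$ that carries $\delta[S^n]$ to a class of degree $\pm1$.
\end{prop}

\begin{proof}
Write $n-1=a+b$ with $a,b\ge k$, and let $V=S^{a+1}\vee S^{b+1}$. Put $R'=\Sph[\Omega S^n]$ and $M=R'\vee\Sigma^bR'$. Let $y\in\pi_b\End(M)$ have one nonzero entry, the identity from the first summand to the second. Let $x\in\pi_a\End(M)$ have one nonzero entry, $w_n$ from the second summand to the first. Each of $xy$ and $yx$ has one nonzero entry, which lies on the diagonal and equals $\pm w_n$.

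The classes $1+x$ and $1+y$ define a map $\kappa\colon V\to B\Aut(M)$. Lemma~\ref{realize}, with base $V$ and with $S^n$ as the target space, gives a perfect fibration $p_0\colon X_0\to V$ and a map $\rho_0\colon X_0\to S^n$. Put
\[
v=\langle1+w_{a+1}w_{b+1}\rangle\in\pi_nA(V).
\]
This class maps to zero in $\pi_nA(*)$. The elements $w_{a+1}$ and $w_{b+1}$ act on $M$ by $\pm x$ and $\pm y$. So \eqref{diagonal} and \eqref{tautological} give
\[
(\rho_0)_*p_0^*v=\kappa_*v=\pm\iota[S^n].
\]
On the other hand $H_n(V)=0$, so $p_0^!\tr(v)$ is zero in homology. Thus $(\rho_0)_*\Delta_{p_0}(v)$ has degree $\pm1$. Apply Corollary~\ref{realizecor}, whose fiber $V\vee S^N$ is $k$-connected.
\end{proof}

\section{Proofs of Theorems B, C and D}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) After shifting $E$ we may take $n=1$. Suppose that the transfer is functorial on $E_1$. Let $j\ge2$ and $\beta\in\pi_{1-j}E$. Applying Proposition~\ref{higher} to the class $[S^j]\wedge\beta$, with $d=2$ and $d=3$, gives $2\beta=3\beta=0$. So $E$ is connective. For $\beta\in\pi_0E$, apply Proposition~\ref{degreeone} to $[S^1]\wedge\beta$ and map to $H_1(X;\pi_0E)$. This shows that $4\otimes\beta=0$ in $\Z/8\otimes\pi_0E$. Hence $4\pi_0E=8\pi_0E$.

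Conversely, suppose that $E$ is connective and $4\pi_0E=8\pi_0E$. The group $E_1(Z)$ is generated by products $z\wedge\beta$, where $z\in\pi_i\Sph[Z]$, $\beta\in\pi_{1-i}E$, and $i$ is $0$ or $1$. If $i=0$, then $\delta(z)=0$ by \cite{KMR}. If $i=1$, write $\delta(z)=4x$ as in Theorem~\ref{A}, and write $4\beta=8\beta'$. Then $\delta(z)\wedge\beta=8x\wedge\beta'=0$.

(2) We may take $n=0$. Suppose that the transfer is functorial on $E^0$. Let $j\ge2$ and $\beta\in\pi_jE$. Pulling $\beta$ back along the map $X\to S^j$ of Proposition~\ref{higher} gives $d\beta=0$ for $d=2,3$, so $\beta=0$. Consequently, for a connected based space $Y$,
\begin{equation}\label{truncated}
[\Sigma^\infty Y,E]\cong\Hom(H_1(Y),\pi_1E).
\end{equation}
Let $\beta\in\pi_1E$ with $8\beta=0$. In the example of Proposition~\ref{degreeone}, the composite $H_1(X)\to\Z/8\xrightarrow{\beta}\pi_1E$ defines a class in $E^0(X)$. Its value on $\delta[S^1]$ is $4\beta$, so $4\beta=0$.

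Conversely, suppose that $E$ satisfies the two conditions, and let $\xi\colon\Sph[X]\to E$ be any map. By \eqref{truncated}, applied to each component of $Z$, it suffices to show that $\xi\delta$ is zero on $\pi_0$ and $\pi_1$. On $\pi_0$ this holds by \cite{KMR}. On $\pi_1$, Theorem~\ref{A} gives $\xi\delta(z)=4\xi(x)$ with $8\xi(x)=0$. Since $\xi(x)$ does not have order $8$, we get $4\xi(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The difference of the two sides is $\epsilon\delta$. If $\dim Z\le1$, then $\Sph[Z]$ is a wedge of spheres of dimensions $0$ and $1$. The map $\epsilon\delta$ vanishes on the former by \cite{KMR}. It vanishes on the latter by Theorem~\ref{A}, since $4\pi_1\Sph=0$. The example is Proposition~\ref{eta}.
\end{proof}

For Theorem~\ref{D} we use a standard stable range for $A$-theory. Let $\tilde A(F)$ be the fiber of $A(F)\to A(*)$.

\begin{lem}\label{range}
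Let $F$ be a based, finitely dominated, $k$-connected space with $k\ge1$. The map $A(*)\vee\Sigma^\infty F\to A(F)$ given by the base point and by $\iota$ has $2k$-connected cofiber.
\end{lem}

\begin{proof}
The map is split injective, so it suffices to show that $\iota\colon\pi_i\Sigma^\infty F\to\pi_i\tilde A(F)$ is onto for $i\le2k$. Both groups are unchanged by a $(2k+1)$-connected map. So we may assume that $F$ is a finite $k$-connected complex of dimension at most $2k+1$. By the Freudenthal theorem, $F\simeq\Sigma T$ for a finite $(k-1)$-connected complex $T$. For connected $T$ there is an equivalence
\[
\Omega^\infty\tilde A(\Sigma T)\simeq\prod_{j\ge1}\Omega^\infty\Sigma^\infty\Sigma(T^{\wedge j})_{hC_j}
\]
by \cite{CCGH,BCCGHM}. The factors with $j\ge2$ are $2k$-connected. So for $i\le2k$, the map $\iota$ is a split injection between isomorphic finitely generated abelian groups, and is therefore an isomorphism.
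\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The defect is natural under pullback, so we may assume that $\dim Z\le2k$ and that $q$ has a section. The constant sphere spectra over the fibers $Y_z$ define a section of the parametrized spectrum $z\mapsto A(Y_z)$. The map $q^*\iota$ is obtained from this section by taking the homotopy colimit over $Z$ and mapping to $A(Y)$.

The section of $q$ gives each $Y_z$ a base point, and hence gives a factorization, natural in $z$,
\[
A(*)\vee\Sigma^\infty Y_z\longrightarrow A(*)\wedge(Y_z)_+\xrightarrow{\ \alpha\ }A(Y_z).
\]
By Lemma~\ref{range}, the cofiber of the composite is $2k$-connected. Since $\dim Z\le2k$, every section of these cofibers is null. So our section lifts through the composite, and in particular through $\alpha$. Taking homotopy colimits, we find that $q^*\iota$ factors through $\alpha\colon A(*)\wedge Y_+\to A(Y)$. By Proposition~\ref{Delta}, $\delta=\Delta_p\,q^*\iota=0$. The examples are given by Proposition~\ref{connected}.
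\end{proof}

\end{document}
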